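# Every exponential-time problem is a description logic: the tractability border between EL and ALC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study reasoning with general TBoxes in extensions of EL by arbitrary ALC-definable concept constructors. We prove that every problem in ExpTime is polynomial-time Turing equivalent to subsumption in the extension of EL by a single constructor of role depth at most 11. Hence the fragments of ALC have infinitely many complexities, with no complexity-theoretic assumption, and their tractability is undecidable. For constructors of depth one we give a complete classification, even in the presence of counting: adding to EL any constructor that is not definable in EL⊥ makes subsumption ExpTime-complete.

## 1. Introduction

Which description logics have tractable reasoning with general TBoxes? Subsumption is in P for EL [7, 1] and ExpTime-complete for ALC [3]. The border between the two has been studied in several ways.

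* Meier and Schneider [15] and Meier [14] classify the fragments of ALC given by a set of Boolean operators and a subset of {∃, ∀}. They follow the TBox-free classification of Hemaspaandra, Schnoor and Schnoor [10]. Only a handful of complexities occur.
* Brandt [7] and Baader, Brandt and Lutz [1, 2] add standard constructors to EL one at a time. Disjunction, negation, value restrictions and number restrictions each give ExpTime-completeness.
* Kurucz, Wolter and Zakharyaschev [12] prove classification results for EL under certain constraints on roles.

The general notion of a fragment, due to Kuznetsov and Raţă, allows any finite set of *definable* constructors. The 2026 survey [5] describes both frameworks. The complexity classifications it reports concern Boolean operators with selected modalities, while the work on general fragments concerns expressibility. To my knowledge, neither a dichotomy nor a non-dichotomy was known for TBox reasoning in general fragments of ALC. We settle this question.

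### Results

A *constructor* is a concept φ(X₁,…,X_k; r₁,…,r_ℓ) whose concept and role names are regarded as parameters. Its *depth* is its nesting depth of quantifiers. For a finite set Φ of constructors, EL(Φ) extends EL by the concepts φ(C₁,…,C_k; s₁,…,s_ℓ) with φ ∈ Φ, interpreted by substitution. Here the C_i are EL(Φ)-concepts and the s_j are role names. Constructors may be nested and may occur on both sides of axioms. EL⊥(Φ) also has ⊥.

For a language L, put

OR(L) = {(w₁,…,w_n) : n ≥ 0 and some w_i ∈ L}.

This problem is polynomial-time Turing equivalent to L.

**Theorem 1 (universality).** For every nonempty L ∈ ExpTime there is an ALC constructor φ, of depth at most 11 and with one role parameter, such that each of the following is polynomial-time many-one equivalent to OR(L):

1. subsumption with respect to general TBoxes, in EL(φ) and in EL⊥(φ);
2. instance checking in EL⊥(φ);
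3. in EL⊥(φ), unsatisfiability of a TBox, of an ontology, and of a concept with respect to either.

The constructor can be computed from a machine for L and its time bound.

Item 3 covers the four problems studied in [15].

**Corollary 2.**

1. For every level of the polynomial hierarchy, and for PSpace, some EL(φ) has a subsumption problem complete for that class.
2. The logics EL(φ) have infinitely many polynomial-time degrees. Some are neither in P nor ExpTime-hard.
3. The set of ALC constructors φ for which subsumption in EL(φ) is in P is Σ⁰₂-complete, already for depth at most 11. Thus neither the tractable nor the intractable constructors are recursively enumerable.

A logic is *convex* if T ⊨ C ⊑ D₁ ⊔ … ⊔ D_n (n ≥ 1) implies T ⊨ C ⊑ D_i for some i, whenever T, C and the D_i belong to the logic. ALCQ is ALC with qualified number restrictions.

**Theorem 3 (dichotomy at depth one).** Let Φ be a finite set of ALCQ constructors.

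1. If EL⊥(Φ) is not convex, then subsumption in EL(Φ) is ExpTime-complete.
2. Suppose all constructors in Φ have depth at most one. If each is equivalent to an EL⊥-concept, then subsumption in EL(Φ) is in P. Otherwise it is ExpTime-complete.

So EL⊥ is a maximal tractable logic among all logics with depth-one ALCQ constructors. Section 7 shows that this maximality fails at depth two.

### Method and credit

The main difficulty in Theorem 1 is the upper bound, which must hold for *every* TBox of the logic. By Theorem 3, one unintended entailed disjunction would make the logic ExpTime-hard. We therefore hide a computation in role successors that are redundant from the point of view of EL.

Encoding words as instances while keeping malformed instances easy is an idea from the non-dichotomy theorems of Feder and Vardi [9] and of Bodirsky and Grohe [6]. Lutz and Wolter [13] prove non-dichotomy and undecidability for a different problem: the data complexity of a fixed TBox with functional roles. Our model construction refines the canonical models of EL. Theorem 3(1) is the general form of the non-convexity argument applied to individual constructors in [1].

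## 2. Preliminaries

We use standard syntax and semantics [3], with infinitely many concept and role names. EL-concepts are built from concept names and ⊤ by ⊓ and ∃r. A TBox is a finite set of inclusions C ⊑ D. An ontology (T, 𝒜) consists of a TBox and an ABox. Reductions are polynomial-time many-one reductions. We use these known results.

* Subsumption in ALCQ is in ExpTime [16]. By naming subconcepts, so is subsumption in every EL⊥(Φ).
* Subsumption and instance checking in EL⊥ are in P [1].
* Subsumption is ExpTime-hard in ELU, which is EL with ⊔, and in FL₀, which has ⊤, ⊓ and ∀ [1, 11].
* Alternating linear space equals DTIME(2^{O(n)}), with effective translations [8].

Subsumption in EL⊥(Φ) reduces to subsumption in EL(Φ). Given the question T ⊨ C ⊑ D, replace ⊥ everywhere by a fresh name F. Add F ⊑ D, and add ∃r.F ⊑ F for every role r of the input. An old countermodel becomes a new one by taking F empty. Conversely, no element reachable from a new counterexample lies in F, so the reachable part is an old countermodel.

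## 3. Constraints on infinite trees

A *Σ-tree* is a map t: {0,1}* → Σ, where Σ is finite. A k-ary *local relation* R is given by sets I ⊆ Σ^k and Δ ⊆ (Σ^k)³. A tuple t̄ of Σ-trees belongs to R if

t̄(ε) ∈ I, and (t̄(u), t̄(u0), t̄(u1)) ∈ Δ for all u.

An *R-instance* is a finite set of k-tuples of variables. A *solution* assigns trees to the variables so that every tuple lies in R. An instance is *simple* if no tuple repeats a variable.

**Proposition 4.** For every nonempty L ∈ ExpTime one can construct a local relation R over {0,1}, of arity k ≥ 2, such that:

* unsolvability of R-instances reduces to OR(L);
* OR(L) reduces to unsolvability of simple R-instances.

**Proof.** *Step 1: a machine.* For a large enough polynomial p, the padded language K = {w10^{p(|w|)} : w ∈ L} is in DTIME(2^{O(n)}). The problems OR(K) and OR(L) reduce to each other.

Take an alternating machine for the complement of K with the following standard properties.

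* On input a₁…a_n it uses only cells 0,…,n. Cell 0 holds an end marker, and cell n is flagged as last.
* Every configuration has a 0-successor and a 1-successor. Halting configurations repeat.
* Every computation path reaches a halting configuration.

Write configurations as words over an alphabet Γ, with the state stored in the scanned cell. The content of a cell in the j-successor is a function δ_j of the contents of that cell and its two neighbours. A missing neighbour is written #.

The machine accepts iff nodes of its computation tree can be marked as follows. The root is marked, no rejecting node is marked, each marked existential node has a marked child, and each marked universal node has two.

*Step 2: a larger alphabet.* We define unary local relations First and Last and binary local relations E₀ and E₁. Their trees have the tracks

mid ∈ Γ;  left, right ∈ Γ ∪ {#};  g, s, e ∈ {0,1};  λ, ρ ∈ {0,1,#}.

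All four relations require the tracks s and e of each argument to be constant. Moreover:

* First(x) requires s_x = 1;
* Last(x) requires e_x = 1;
* E_a(x,y) requires s_x ≤ s_y and e_y ≤ e_x.

Call a tree *active* if s = e = 1. If some argument is inactive, nothing more is required. If all arguments are active, we also require (a)–(d) below. Here t′ = a·t means that t′(ε) = a and t′(u0) = t′(u1) = t(u) for all u.

(a) In each argument, mid(uj) = δ_j(left(u), mid(u), right(u)) and g(ε) = 1. If g(u) = 1 and mid(u) carries a state, that state is not rejecting. If it is existential, then g(uj) = 1 for some j, and if it is universal, for both j.

(b) In First(x), the tracks left_x and λ_x are constantly #. In Last(x), the tracks right_x and ρ_x are constantly #.

(c) In E_a(x,y), we have mid_x = left_y, right_x = mid_y, g_x = g_y, λ_y = a·λ_x and ρ_x = a·ρ_y.

(d) In First(x), mid_x(ε) is the initial content of cell 0. In E_a(x,y), mid_y(ε) is the input letter a. In both cases the cell is flagged as last iff its right track is # at the root.

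For w = a₁…a_n, let Π_w be the instance

First(x₀), E_{a₁}(x₀,x₁), …, E_{a_n}(x_{n−1},x_n), Last(x_n).

In a solution, all trees are active, the mid tracks spell the computation tree on w, and g is a marking as in Step 1. Conversely, such a marking yields a solution. So Π_w is unsolvable iff w ∈ K.

Now take an arbitrary instance, viewed as a digraph with edge labels 0 and 1. Call a variable *useful* if it lies on a walk from a First-variable to a Last-variable. Useful variables are active in every solution.

We can make all other variables inactive: set s = 1 exactly on the variables reachable from a First-variable, and e = 1 exactly on those that reach a Last-variable. So deleting the variables that are not useful, with their constraints, preserves solvability and unsolvability.

For each remaining x, let pre(x) label a shortest walk from a First-variable to x. Let suf(x) label a shortest walk from x to a Last-variable. In a solution, every branch of λ_x spells the reversed label of *any* walk of the first kind, followed by #^ω. Likewise ρ_x spells the label of any walk of the second kind. Solvability therefore implies:

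* pre(x) = ε for each constraint First(x), and suf(x) = ε for each constraint Last(x);
* pre(y) = pre(x)a and suf(x) = a suf(y) for each constraint E_a(x,y).

These conditions can be tested in polynomial time. Suppose they hold, and put w(x) = pre(x)suf(x). Each Π_{w(x)} maps homomorphically into the instance. Conversely, sending x to variable number |pre(x)| of Π_{w(x)} maps the instance homomorphically into the disjoint union of the distinct instances Π_{w(x)}. Hence the instance is unsolvable iff some w(x) lies in K.

Merge the four relations into one:

Q(x₁,…,x₆) = First(x₁) ∧ Last(x₂) ∧ E₀(x₃,x₄) ∧ E₁(x₅,x₆).

All four relations are nonempty, so any constraint can be padded to a Q-constraint with fresh variables. Disjoint unions of the Π_w become simple Q-instances. Thus Q has both required properties, but its alphabet is some Σ = {1,…,q−1}. Let I_Q and Δ_Q define Q.

*Step 3: the alphabet {0,1}.* For c ∈ Σ define a q × q Boolean matrix by

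M_c(j,h) = 1 iff (h − j) mod q < c  (0 ≤ j, h < q).

Each row and each column is a proper nonempty cyclic interval. So row j of M_c determines (j,c), and column h of M_c determines (h,c).

The relation R has six blocks of q arguments. At every node, the blocks must spell column h of matrices M_{c₁},…,M_{c₆}, for a common h. We then say that the node carries (h, c̄). We require:

* the root carries (0, c̄) with c̄ ∈ I_Q;
* if a node carries (h, c̄) with h < q−1, both children carry (h+1, c̄);
* if a node carries (q−1, c̄), its children carry (0, d̄) and (0, ē) with (c̄, d̄, ē) ∈ Δ_Q.

*Encode* a Σ-tree t by the q Boolean trees t^j(u) = M_{t(û)}(j, |u| mod q), where û consists of the letters of u at positions q, 2q, …. Encoding sends tuples in Q to tuples in R.

*Decode* a block of a tuple in R as the Σ-tree whose letter at v = j₁…j_n is the letter of that block at v° = 0^{q−1}j₁…0^{q−1}j_n. Decoding sends tuples in R to tuples in Q. The bits of the j-th tree of the block at v°, v°0, …, v°0^{q−1} form row j of the corresponding matrix. So a single Boolean tree determines both its position j and the decoded tree of its block.

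A Q-instance becomes an equivalent R-instance when each variable is replaced by q variables. This preserves simplicity.

Conversely, an R-instance is unsolvable if some variable occurs at two different positions j within blocks. Otherwise, introduce a Σ-variable for each block occurrence, and identify Σ-variables whose blocks share a Boolean variable. By encoding and decoding, the resulting Q-instance is solvable iff the R-instance is. ∎

## 4. Hiding a local relation in one constructor

Fix a local relation R over {0,1} of arity k ≥ 2, given by I and Δ.

### 4.1 The constructor

Write ◇ for ∃r and □ for ∀r. The *height* of an element is the supremum of the lengths of r-paths from it, so ◇^i⊤ says that the height is at least i. For 1 ≤ i ≤ 4 put

α_i = □◇^i⊤ ⊓ ◇¬◇^{i+1}⊤,  β = ◇α₄.

Thus α_i says that the least height of a successor is exactly i.

There are seven *tags*: ε, 0, 1, (1,+), (1,−), (2,+), (2,−). Fix a bijection J from the tags to the nonempty subsets of {1,2,3}. For a tag θ, let τ_θ be the conjunction of β, all ◇α_i with i ∈ J(θ), and all ¬◇α_i with i ∈ {1,2,3} ∖ J(θ). Define

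$$
\begin{aligned}
\mathrm{pin}_j(X)&=\Diamond(\tau_{j,+}\sqcap X)\sqcap\neg\Diamond(\tau_{j,-}\sqcap X)\qquad(j=1,2),\\
\mathrm{pair}(X,Y)&=\Diamond(\mathrm{pin}_1(X)\sqcap\mathrm{pin}_2(Y)),\\
\mathrm{bit}(X)&=\Diamond\,\mathrm{pair}(X,X),\\
\mathrm{on}(\bar X)&=\Diamond\Big(\mathop{\sqcap}_{i<j}\mathrm{pair}(X_i,X_j)\ \sqcap\ \mathop{\sqcap}_{i}\neg\mathrm{pair}(X_i,X_i)\Big).
\end{aligned}
$$

For c ∈ {0,1}^k, let val_c be the conjunction of bit(X_i) for c_i = 1 and ¬bit(X_i) for c_i = 0. Let run(X̄) be the conjunction of

$$\tau_\varepsilon\to\bigsqcup_{c\in I}\mathrm{val}_c$$

and

$$(\tau_\varepsilon\sqcup\tau_0\sqcup\tau_1)\to\Big(\Diamond\tau_0\sqcap\Diamond\tau_1\sqcap\bigsqcup_{(c,d,e)\in\Delta}\big(\mathrm{val}_c\sqcap\Box(\tau_0\to\mathrm{val}_d)\sqcap\Box(\tau_1\to\mathrm{val}_e)\big)\Big).$$

The constructor is

$$\varphi(\bar X;r)=\mathrm{on}(\bar X)\sqcap\Diamond\tau_\varepsilon\sqcap\mathrm{run}(\bar X).$$

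The depths of τ_θ, pin, pair and bit are 7, 8, 9 and 10. So φ has depth at most 11. Note that **φ inspects its arguments only at elements of β**.

The conjunct on(X̄) is a switch that a model can operate separately for each argument tuple. The other conjuncts ask for a binary tree of tagged elements on which the bits of X̄ satisfy R.

### 4.2 Reduction to EL⊥ and R

Consider an instance-checking question (T, 𝒜) ⊨ D(o) in EL⊥(φ). By naming subconcepts, we may assume that T consists of a TBox T₀ and definitions

F_{r,X̄} ≡ φ(X̄; r),

where T₀, 𝒜 and D are in EL⊥ and the X_i are concept names. We call the X_i *argument names*. The notation F_{r,X̄} always refers to one of these defined names.

Let 𝒮 be the set of subconcepts of T₀, 𝒜, D and the concepts (∃r)⁵⊤, for the roles r of the input.

For each such r, take fresh names b_r, p_r, h_r. We drop the index r when it is fixed. For a tuple Z̄ of at least two argument names put

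$$P_{XY}=\Diamond(b\sqcap X)\sqcap\Diamond(b\sqcap Y),\qquad O_{\bar Z}=\mathop{\sqcap}_{i<j}\Diamond P_{Z_iZ_j}.$$

Let H be the EL⊥-TBox consisting of T₀ and, for each r, the following axioms:

* **(H1)** b ⊑ ◇p,  p ⊑ ◇h,  h ⊑ ◇⁴⊤,  h ⊓ ◇⁵⊤ ⊑ ⊥;
* **(H2)** F_{r,X̄} ⊑ ◇b ⊓ ◇O_{X̄};
* **(H3)** p ⊓ ◇Z ⊑ ◇(Z ⊓ ◇⁴⊤), for each ◇Z ∈ 𝒮.

For argument names, write X ≤_r Y if H ⊨ b_r ⊓ X ⊑ Y. This is a preorder. Write <_r for its strict part, ≈_r for its equivalence, and [X] for the class of X. Saturate H under two rules:

* **(R1)** if X̄ ≈_r Ȳ componentwise, add F_{r,X̄} ⊑ F_{r,Ȳ};
* **(R2)** if X_i ≈_r X_j for some i < j, add F_{r,X̄} ⊑ ⊥.

Only polynomially many axioms can be added, so saturation takes polynomial time. From now on H is saturated. Define the R-instance

G_r = {([X₁],…,[X_k]) : H ⊨ b_r ⊑ F_{r,X̄}}.

Call r *forced* if (H ∪ {b_r ⊑ ⊥}, 𝒜) has no model. The instances G_r and the forced roles are computable in polynomial time.

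**Lemma 5.** (T, 𝒜) ⊨ D(o) iff either (H, 𝒜) ⊨ D(o), or G_r is unsolvable for some forced r.

**Proof of "if".** Expand any model of (T, 𝒜) by setting, for each r,

b = β,  p = α₄,  h = ◇⁴⊤ ⊓ ¬◇⁵⊤.

Axioms (H1)–(H3) hold by the definitions. By induction along the saturation, the added axioms hold too. Indeed, X ≈_r Y implies that X and Y agree on β, which justifies (R1). If X_i ≈_r X_j, then pair(X_i,X_j) and pair(X_i,X_i) coincide. So on(X̄) is empty, which justifies (R2). Every model of (T, 𝒜) therefore expands to a model of (H, 𝒜), and this settles the first alternative.

Now suppose that (T, 𝒜) has a model and that r is forced. We show that G_r is solvable, and may assume G_r ≠ ∅.

The set β is nonempty, and its elements satisfy φ(X̄; r) for every X̄ contributing to G_r. So there is an element y_ε ∈ τ_ε. Tagged elements lie in β and hence satisfy run(X̄) for all these X̄. We can therefore choose inductively an r-successor y_{uj} ∈ τ_j of y_u.

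Give [X] the tree whose value at u is 1 iff y_u ∈ bit(X). This is well defined because equivalent names agree on β. The concepts run(X̄) say that it is a solution.

**Proof of "only if".** Suppose that (H, 𝒜) ⊭ D(o), and that G_r has a solution σ_r for every forced r. We build a model of (T, 𝒜) in which o ∉ D.

Start with o and the individuals of 𝒜, joined by the role assertions of 𝒜, and attach trees to them. Every new element x has an EL-concept L_x as its *label*. Write x ⊢ C for (H, 𝒜) ⊨ C(x) if x is an individual, and for H ⊨ L_x ⊑ C otherwise.

Every element also has an *r-kind* for each role r. An r-child receives its r-kind when it is created and is *plain* for all other roles. Individuals are plain for all roles.

For each role r of the input, each element x receives the following r-children.

1. For each ◇Z ∈ 𝒮 with x ⊢ ◇Z, a plain child. Its label is Z ⊓ ◇⁴⊤ if x has r-kind shape(i) for some i, and Z otherwise.
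2. For each F_{r,X̄} with x ⊢ F_{r,X̄}, children of kinds list(X̄) and node(ε).
3. The children prescribed by the r-kind of x in the following table. The table also fixes the label of each kind other than plain.

| r-kind | Label | Further r-children |
|---|---|---|
| plain | as given | none |
| shape(i), 1 ≤ i ≤ 4 | p | a plain child labelled ◇^i⊤ |
| mark(θ,Y), with θ = (j,±) | b ⊓ Y | shape(i) for each i ∈ J(θ) ∪ {4} |
| pins(Y₁,Y₂) | P_{Y₁Y₂} | for j = 1,2: mark((j,+),Y_j), and mark((j,−),Y) for each argument name Y >_r Y_j |
| list(Z̄) | O_{Z̄} | pins(Z_i,Z_j) for all i < j |
| node(u), u ∈ {0,1}* | b | shape(i) for each i ∈ J(θ_u) ∪ {4}; if G_r ≠ ∅, also node(u0), node(u1), and list(X,X) for each X such that [X] occurs in G_r and σ_r([X])(u) = 1 |

Here θ_u is the last letter of u, or ε if u is empty. We say that mark(θ,Y) *has tag* θ and that node(u) *has tag* θ_u.

The construction maintains the invariant

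(∗) if y is an r-child of x, then x ⊢ ∃r.L_y.

For item 1 this is immediate or follows from (H3). For item 2 it is (H2). In the table:

* for children of shapes, and for children that are shapes, it follows from (H1);
* for children of pins and lists, it follows from the labels and the definition of ≤_r;
* for the remaining children of node(u), take an appropriate X̄ with H ⊨ b ⊑ F_{r,X̄}. By (H2), b entails ◇b and ◇O_{X̄}. Moreover, O_{X̄} entails O_{(X,X)} under H whenever X ≈_r X_i.

Since (H, 𝒜) has a model, (∗) shows that all labels are satisfiable with respect to H. It also shows that an element labelled b_r is created only if r is forced. So σ_r exists whenever the table uses it.

Interpret each concept name A as {x : x ⊢ A}.

**Claim 1.** *For C ∈ 𝒮, we have x ∈ C iff x ⊢ C.*

We use induction on C. The cases of names, ⊤ and ⊓ are immediate, and no element has x ⊢ ⊥. If x ⊢ ◇Z, item 1 supplies a witness. Conversely, if an r-successor y of x lies in Z, then y ⊢ Z. Hence x ⊢ ◇Z, by (∗) or by the role assertion joining x and y. This proves the claim.

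Thus we have a model of (T₀, 𝒜) with o ∉ D. It remains to verify the definitions of the names F_{r,X̄}. Fix r.

**Claim 2.** *We have x ∈ α_i iff x has kind shape(i). Consequently, x ∈ τ_θ iff x has tag θ.*

Suppose that x ∈ α_i is not a shape. Then x ⊢ ◇⊤, so x has a child labelled ⊤. Since i ≥ 1, that child satisfies ◇⊤, so H ⊨ ⊤ ⊑ ◇⊤. By Claim 1, every element then has a successor. All heights are infinite, contradicting x ∈ α_i.

Now let x have kind shape(i). Its children from items 1 and 2 have height at least 4, because their labels entail ◇⁴⊤. Its remaining child is labelled ◇^i⊤.

The label p is satisfiable. By (H1), some model of H has an element of height exactly 4, and hence one of height exactly i. Thus H ⊭ ◇^i⊤ ⊑ ◇^{i+1}⊤. By Claim 1, the remaining child has height exactly i. So x ∈ α_i. The α_i are pairwise disjoint, and the claim follows.

**Claim 3.** *For an argument name Y, we have x ∈ pin_j(Y) iff x has a kind pins(Y₁,Y₂) with Y_j ≈_r Y.*

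Only elements of kind pins(Y₁,Y₂) have a successor with tag (j,+). That successor lies in Y iff Y_j ≤_r Y. If Y_j <_r Y, the child mark((j,−),Y) falsifies pin_j(Y). If Y_j ≈_r Y, no child mark((j,−),Y′) lies in Y, since that would give Y′ ≤_r Y_j. This proves the claim.

It follows that

(∗∗) z ∈ pair(Y,Y′) iff z has a kind list(Z̄) with Y ≈_r Z_i and Y′ ≈_r Z_j for some i < j.

By (R2), the entries of a list created in item 2 are pairwise inequivalent. Such a list therefore satisfies no concept pair(Y,Y).

**Claim 4.** *We have x ∈ φ(Ȳ; r) iff x ⊢ F_{r,Ȳ}.*

Suppose x ∈ φ(Ȳ; r), and let z be a successor witnessing on(Ȳ). By (∗∗), z is a list. It is not of kind list(X,X), because there pair(Y₁,Y₂) would imply pair(Y₁,Y₁). So z is a child list(X̄) from item 2, and x ⊢ F_{r,X̄}.

By (∗∗), Y_i ≈_r X_{f(i)} for a strictly increasing map f from {1,…,k} to itself. Hence f is the identity, and (R1) gives x ⊢ F_{r,Ȳ}.

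Conversely, suppose x ⊢ F_{r,Ȳ}. The children from item 2 witness on(Ȳ) and ◇τ_ε. The concept run(Ȳ) holds vacuously unless x has a kind node(u).

In that case L_x = b, so ([Y₁],…,[Y_k]) ∈ G_r. By (∗∗) and the observation after it, an element of kind node(v) satisfies bit(Y_i) iff σ_r([Y_i])(v) = 1. The only successors of x with tags 0 and 1 are its children node(u0) and node(u1). Since σ_r is a solution, x ∈ run(Ȳ).

This proves Claim 4 and the lemma. ∎

## 5. Proofs of Theorem 1 and Corollary 2

**Proof of Theorem 1.** Take R from Proposition 4 and φ from Section 4.1. Both constructions are effective.

*Upper bounds.* All the listed problems reduce to instance checking in EL⊥(φ), using a fresh individual and, for unsatisfiability, the concept D = ⊥. Given an instance-checking question, compute H. If (H, 𝒜) ⊨ D(o), output a fixed member of OR(L). Otherwise, apply the first reduction of Proposition 4 to the disjoint union of the G_r with r forced. Lemma 5 gives correctness.

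*Lower bounds.* Let G be a simple R-instance. Regard its variables as concept names and put

T_G = {◇⁵⊤ ⊑ φ(X̄; r) : X̄ ∈ G}.

We claim that ◇⁵⊤ is satisfiable with respect to T_G iff G is solvable. This is clear if G is empty. Otherwise apply Lemma 5 with 𝒜 = {(◇⁵⊤)(o)} and D = ⊥.

Consider the following interpretation. Take an r-path with five elements, and let its first element be the only member of h. For each variable X add an element d_X, and interpret X as {d_X}. Give each d_X edges to every d_Y and to the first element of the path. Interpret b, p and every F_{r,X̄} as the set of all d_X, and let o be one of them.

This interpretation satisfies 𝒜, T₀ and (H1)–(H3), and distinct variables differ on b. Since G is simple, saturation adds only tautologies. So (H, 𝒜) has a model and the ≈_r-classes are singletons.

Moreover, H entails b ⊑ ◇⁵⊤ ⊑ F_{r,X̄} ⊑ ◇b for all X̄ ∈ G. Hence G_r = G and r is forced. Lemma 5 proves the claim.

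It follows that G is unsolvable iff T_G ⊨ ◇⁵⊤ ⊑ B, where B is a fresh name. This is a subsumption in EL(φ). Also, G is unsolvable iff T_G ∪ {⊤ ⊑ ∃s.◇⁵⊤} has no model, where s is a fresh role. TBox unsatisfiability reduces to the remaining problems, so Proposition 4 gives all the lower bounds. ∎

**Proof of Corollary 2.**

(1) If L is complete for one of these classes, so is OR(L).

(2) For j ≥ 1, the class C_j = DTIME(2^{O((log n)^j)}) is closed under polynomial-time Turing reductions. By the time hierarchy theorem, P = C₁ ⊊ C₂ ⊊ … ⊊ ExpTime. Apply Theorem 1 to languages in C_{j+1} ∖ C_j.

(3) Tractability says that some polynomially clocked machine agrees with the ALC decision procedure on all inputs. This is a Σ⁰₂ statement.

For hardness, we reduce from the Σ⁰₂-complete problem of whether the e-th recursively enumerable set W_e is finite. Fix B ∈ ExpTime such that neither B nor its complement has an infinite subset in P; such *bi-immune* sets exist [4]. Let Z_e ∈ P consist of the words w such that the enumeration of W_e outputs a new element at step |w|. Put L_e = (B ∩ Z_e) ∪ {ε}.

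If W_e is finite, so is L_e. If W_e is infinite, then L_e ∉ P. Otherwise B ∩ Z_e and Z_e ∖ B would both be in P, and one of them is infinite. The constructor for L_e is computable from e, and it is tractable iff W_e is finite. ∎

## 6. Proof of Theorem 3

The upper bounds follow from Section 2. In the lower bounds we may use ⊥.

### 6.1 Non-convex logics

Choose a counterexample T* ⊨ C ⊑ D₁ ⊔ … ⊔ D_n to convexity with n minimal. Then T* has countable pointed models (I₁,x₁) and (I₂,x₂) with

x₁ ∈ C ∖ (D₂ ⊔ … ⊔ D_n) and x₂ ∈ C ∖ D₁.

We reduce from subsumption between concept names in ELU. Normalize the axioms to the forms

A₁ ⊓ A₂ ⊑ B,  A ⊑ ∃r.B,  ∃r.A ⊑ B,  A ⊑ B₁ ⊔ B₂,

where the letters denote names or ⊤. Eliminate ⊤ by replacing it with a fresh name W and adding A ⊑ W for every name A. This is correct because models can be restricted to W. Now adding isolated elements that belong to no concept name preserves models.

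Replace each axiom A ⊑ B₁ ⊔ B₂ as follows. Take a copy of T*, C and the D_i in fresh concept and role names. Add that copy of T* and the axioms

A ⊑ C,  A ⊓ D₁ ⊑ B₁,  A ⊓ D_i ⊑ B₂ (i ≥ 2).

The new TBox entails the old one. Conversely, take a countable model of the old TBox with domain U, and add a countably infinite set U′ of isolated elements.

For each replaced axiom, interpret its fresh symbols by a disjoint union of models of T*. For each d ∈ U, use a copy of I₁ if d ∈ B₁ and of I₂ otherwise, with d as the distinguished point. Add countably infinitely many further copies of I₁, and identify all remaining points bijectively with U′. All new axioms hold, and the old concept names are unchanged. This proves part 1.

### 6.2 Convex constructors of depth one

Let φ have depth at most one and not be equivalent to an EL⊥-concept. By part 1, we may assume that EL⊥(φ) is convex. Fix N ≥ 2 larger than every number in φ.

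The *type* of an element is the set of concept parameters of φ that contain it. We identify a type with its conjunction. The *star* of an element consists of its type t and the function

m(i,u) = min(N, number of r_i-successors of type u).

There are finitely many stars. The star determines whether φ holds, so we call stars *true* or *false*.

The *profile* π of a star consists of t and all pairs (i,u) such that m(i,v) > 0 for some v ⊇ u. Let P_π be the conjunction of t and all ∃r_i.u with (i,u) ∈ π. Let 𝒩_π consist of ⊥, the concept parameters outside t, and all ∃r_i.u with (i,u) ∉ π. An element has profile π iff it satisfies P_π and no member of 𝒩_π.

**Some profile has both a true and a false star.** Suppose not. For the profile π of any true star, P_π entails the disjunction of φ and the members of 𝒩_π. It entails no single member of 𝒩_π, so by convexity it entails φ. Hence φ is equivalent to the disjunction of these P_π. By convexity again, φ is equivalent to one of them or to ⊥, a contradiction.

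Fix such a profile π, with root type t. From now on, stars have profile π and are identified with their functions m.

**Lemma 6.** For stars m and m′ there is a star m″ that is true iff both are true, and that satisfies

$$m''(i,w)\ \ge\ \min\Big(N,\ \sum_{u\cap u'=w}m(i,u)\,m'(i,u')\Big)\quad\text{for all } i,w.$$

**Proof.** Realize m and m′ by finite trees of depth one. For each i and each pair z = (y,y′) of r_i-children of the two roots, take a fresh name Z_z. Interpret it as {y} in the first tree and as {y′} in the second. Let u_z be the intersection of the types of y and y′.

Let C be the conjunction of P_π, all ∃r_i.(Z_z ⊓ u_z), and φ if both stars are true. Both roots satisfy C. Each of the following concepts fails at one of the roots at least:

* the members of 𝒩_π;
* ∃r_i.(Z_z ⊓ X), for concept parameters X ∉ u_z;
* ∃r_i.(Z_z ⊓ Z_{z′}), for z ≠ z′;
* φ, if one of the stars is false.

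By convexity, some element satisfies C and none of these concepts. Its star is the required m″. ∎

Since m and m′ have the same profile, the inequality gives m″ ≥ m and m″ ≥ m′ pointwise. So there is a pointwise greatest true star m*. Lemma 6 applied to (m*, m*) shows that, for each i, the types u with m*(i,u) > 0 are closed under intersection.

Lemma 6 applied to m* and a false star gives a false star above m*. Hence m*(i,u) < N for some (i,u) ∈ π. Fix this pair. Call an element *good* if it has profile π and satisfies φ. The star of a good element is at most m*.

**Case A: m\*(i,u) = 0.** Let v be the least type containing u with m*(i,v) > 0, and choose X ∈ v ∖ u. Every r_i-successor of a good element that satisfies u also satisfies X.

**Case B: 0 < m\*(i,u) < N.** Lemma 6 applied to (m*, m*) gives

$$m^*(i,u)\ \ge\ \min\Big(N,\ m^*(i,u)\sum_{w\supseteq u}m^*(i,w)\Big).$$

So the sum equals 1, and a good element has exactly one r_i-successor satisfying u. In this case put v = u.

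### 6.3 Simulating value restrictions

We reduce from an FL₀ subsumption question T ⊨ A₀ ⊑ B₀. We may assume that the axioms have the forms A₁ ⊓ A₂ ⊑ B, ∀r.A ⊑ B and A ⊑ ∀r.B, where the letters denote names or ⊤.

If there is a countermodel, there is one in which every role is a total function. To obtain it, take the subsets S of the old domain as elements. Let S belong to a name A iff S ⊆ A, and let r map S to its set of r-successors. By induction, S satisfies an FL₀-concept C iff S ⊆ C.

Take fresh names W₀ and W₁. For j = 0,1, the new TBox contains:

* W_j ⊑ ∃r.W_{1−j}, for each role r of T;
* W_j ⊓ A₁ ⊓ A₂ ⊑ B, for each axiom A₁ ⊓ A₂ ⊑ B;
* W_j ⊓ ∃r.(W_{1−j} ⊓ A) ⊑ B, for each axiom ∀r.A ⊑ B.

For each j and each axiom A ⊑ ∀r.B, take a fresh copy of all parameters of φ, except that r_i becomes r. In this copy add

W_j ⊓ A ⊑ φ ⊓ P_π,  W_j ⊓ A ⊓ E ⊑ ⊥ (E ∈ 𝒩_π),  W_{1−j} ⊑ u.

In Case A, also add W_{1−j} ⊓ X ⊑ B. In Case B, add W_j ⊓ A ⊑ ∃r.(W_{1−j} ⊓ B) instead. We claim that the new TBox entails W₀ ⊓ A₀ ⊑ B₀ iff T ⊨ A₀ ⊑ B₀.

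*From a new countermodel to an old one.* Use the pairs (x,j) with x ∈ W_j as elements, inheriting concept names from x. Let r map (x,j) to (y,1−j), for a chosen r-successor y ∈ W_{1−j} of x. Axioms of the first two forms clearly hold. For an axiom A ⊑ ∀r.B, every x ∈ W_j ⊓ A is good in the corresponding copy, and y satisfies u. In Case A this gives y ∈ X, and so y ∈ B. In Case B, y is the only r-successor of x in W_{1−j}, so again y ∈ B.

*From an old countermodel to a new one.* Unravel a countermodel with total functional roles into a tree. Let W_j hold at the depths congruent to j modulo 2. In the copy for j and A ⊑ ∀r.B, give the nodes in W_j type t. Give a node in W_{1−j} type v if it is the r-child of a node in A, and type u otherwise.

For every tree node and every role r of T, attach new r-leaves that, together with one child of type v, realize the multiplicities m*(i,·). Give each such leaf the same type in all copies. For the fresh roles of each copy, attach leaves realizing the remaining multiplicities of m*.

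The new leaves lie outside W₀ and W₁, so no axiom applies to them. Each node in W_j ⊓ A has star m* in the relevant copy. In Case A, a node in W_{1−j} satisfies X only if it is the r-child of a node in A, and then it lies in B. The remaining axioms hold because the tree is a model of T. This proves Theorem 3. ∎

## 7. Depth two

By Theorem 3, the constructor ∃s.Y ⊓ ∀s.Y makes EL ExpTime-complete. Under one more existential restriction it becomes tractable.

**Proposition 7.** Let ψ(X,Y; r,s) = ∃r.(X ⊓ ∃s.Y ⊓ ∀s.Y). Then ψ is not equivalent to an EL⊥-concept, and subsumption in EL⊥(ψ) is in P.

**Proof.** Unlike EL⊥-concepts, ψ is not preserved under adding edges.

To decide T ⊨ C ⊑ D, name subconcepts so that ψ occurs only in definitions F ≡ ψ(X,Y; r,s) with names as arguments. Take a fresh name q_{s,Y} for each input role s and argument name Y. Replace each definition by F ≡ ∃r.(X ⊓ q_{s,Y}). Let 𝒮 contain the subconcepts of this TBox, of C and D, and of all ∃s.⊤. Add

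q_{s,Y} ⊑ ∃s.⊤,  q_{s,Y} ⊓ ∃s.Z ⊑ ∃s.(Z ⊓ Y) (∃s.Z ∈ 𝒮).

Saturate under two rules: if Y ⊑ Y′ is entailed, add q_{s,Y} ⊑ q_{s,Y′}; if ⊤ ⊑ Y′ is entailed, add ∃s.⊤ ⊑ q_{s,Y′}. This yields an EL⊥-TBox H in polynomial time. Every model of T becomes a model of H by setting q_{s,Y} = ∃s.Y ⊓ ∀s.Y.

Conversely, suppose H ⊭ C ⊑ D. Build a labelled tree with root label C, using ⊢ as in Lemma 5. Whenever ∃s.Z ∈ 𝒮 and x ⊢ ∃s.Z, create an s-child of x *for Z*. Label it Z ⊓ Y if x was itself created for a concept X ⊓ q_{s,Y}, and Z otherwise. The invariant (∗) and Claim 1 hold as before.

If x ⊢ F, its child for X ⊓ q_{s,Y} witnesses ψ. For the converse it suffices to show that y ∈ ∃s.Y′ ⊓ ∀s.Y′ implies y ⊢ q_{s,Y′}. Such a y has an s-child for ⊤, and this child lies in Y′. So either H ⊨ ⊤ ⊑ Y′, or y ⊢ q_{s,Y} for some Y with H ⊨ Y ⊑ Y′. In both cases a saturation rule applies. Hence the tree is a model of T refuting C ⊑ D. ∎

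We leave open the least depth at which the P/ExpTime dichotomy fails. By Theorems 1 and 3, it lies between 2 and 11.
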